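# Quasi-Monte Carlo for Asian options: sharp rates uniform in the number of time steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well randomly shifted lattice rules with the Brownian bridge construction integrate payoffs with a kink or a jump, uniformly in the number $m$ of time steps. After one variable is integrated out, the error is $O(N^{-1+\varepsilon})$ independently of $m$. This holds for prices, distribution functions and densities, in the Black–Scholes model and in analytic local volatility models. Without that step, a typical lattice has error of exact order $N^{-1/2}(\log N)^{-9/4}$ for the Black–Scholes Asian put, and $N^{-1/2}(\log N)^{-3/4}$ for the digital, once $m\ge C\log N$. Special lattices nevertheless achieve $O(N^{-2/3+\varepsilon})$ on these unsmoothed payoffs.

## 1. The problem and the results

The arithmetic Asian option has been a standard test of quasi-Monte Carlo (QMC) since the 1990s [ABG]. Its kink places it outside the theory of dimension-independent QMC. The question is whether QMC beats the Monte Carlo exponent $1/2$ for this integrand with a constant independent of the dimension $m$.

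### Previous results

- For discontinuous integrands, He and Wang [HW] and He [He1] obtained $O(N^{-1/2-1/(4m-2)+\varepsilon})$ with scrambled nets. The gain vanishes as $m\to\infty$.
- Griebel, Kuo and Sloan [GKS] showed that for $m=\infty$ all ANOVA terms of the Brownian bridge integrand are smooth. They suggested that this may explain the success of QMC.
- *Preintegration* means integrating out one variable first. It was analysed by Griewank, Kuo, Leövey and Sloan [GKLS], by He [He2], and by Gilbert, Kuo, Sloan and Srikumar [GKSS]. It gives $O(N^{-1+\varepsilon})$ for fixed $m$. The explicit derivative bounds in [GKSS] grow with $m$.
- Ouyang, Dick and Ye [ODY] recently proved $O(N^{-1+\varepsilon})$ uniformly in $m$ for systems with constant diffusion. They require a terminal payoff of Gevrey order below $3/2$, which excludes kinks and jumps.

To my knowledge, no dimension-independent exponent above $1/2$ was known for the Asian option, with or without preintegration, and no obstruction to one had been proved.

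### Setting

Let $m=2^L$, and let $\lambda$ be the uniform probability measure on $\mathcal T=\{1/m,\dots,1\}$. The Brownian bridge construction is
$$W(t)=\sum_{j=0}^{m-1}y_j\varphi_j(t)=y_0t+B(t),$$
with independent standard normal $y_j$. Here $\varphi_0(t)=t$ has *level* $\ell_0=-1$. The other $\varphi_j$ are the hat functions of height $\frac12|I_j|^{1/2}$ on the left-open dyadic intervals $I_j$ of length $2^{-\ell_j}$, $0\le\ell_j<L$.

Let $b,h:\mathbb R\to\mathbb R$ satisfy $h(0)=0$ and $\inf h'>0$. Assume that $b$ and $h'$ extend to bounded holomorphic functions on a strip $|\operatorname{Im}\zeta|<4d_0$, and that $m\ge2\sup_{\mathbb R}|b'|$. Let $\alpha$ be a probability measure on $\mathcal T$ with $\alpha((0,t])\le t$ for all $t$. Define
$$X(t)=W(t)+\frac1m\sum_{0\le i<mt}b(X(i/m)),\qquad A=\int e^{h(X(t))}\,d\alpha(t).$$
The choice $\alpha=\lambda$ gives Asian options, and $\alpha=\delta_1$ gives European options.

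The Black–Scholes model is $h(x)=\sigma x$ with constant $b$. More generally, consider $dS=r_0S\,dt+v(\log S)S\,dW$, $S_0=1$, where $v$ is bounded and holomorphic on a strip and $\inf_{\mathbb R}v>0$. Take $h'=v(h)$ and $b=(r_0/v-v/2-v'/2)\circ h$. Then $X$ is the Euler scheme for the Lamperti transform of $S$.

Fix a strike $K>0$ and put
$$f_0=\mathbf 1\{A\le K\},\qquad f_1=(K-A)_+ .$$
The recursion $\partial_0X(t+\frac1m)=(1+\frac1m b'(X(t)))\,\partial_0X(t)+\frac1m$ gives
$$ct\le\partial_0X(t)\le Ct. \tag{1}$$
Hence $A$ increases from $0$ to $\infty$ with $y_0$, and it equals $K$ at a unique point $y_0=\xi(y_1,\dots,y_{m-1})$. Let $\rho$ and $\Phi$ be the standard normal density and distribution function. The preintegrated functions are
$$F_r=\int f_r\,\rho(y_0)\,dy_0\quad(r=0,1),\qquad F_*=\frac{\rho(\xi)}{\partial_0A|_{y_0=\xi}} .$$
We regard them as functions on $\mathbb R^m$ that do not depend on $y_0$. We have $\mathbb EF_r=\mathbb Ef_r$, and $\mathbb EF_*$ is the density of $A$ at $K$.

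For a generating vector $z\in\mathbb Z^m$ and a uniform shift $\Delta\in[0,1]^m$, the root-mean-square error is given by
$$e_N(G,z)^2=\mathbb E_\Delta\Big|\frac1N\sum_{n=0}^{N-1}G\big(\Phi^{-1}(\{nz/N+\Delta\})\big)-\mathbb EG\Big|^2 .$$
For prime $N$, the symbols $\mathbb E_z$ and $\mathbb P_z$ refer to uniform $z\in\{1,\dots,N-1\}^m$, as in [GL, ODY].

Constants $c,C>0$ may depend on $b$, $h$, on fixed auxiliary parameters, and locally uniformly on $K$. **They never depend on $m$, $N$ or $\alpha$.**

### New results

**Theorem 1 (preintegration).** For $F\in\{F_0,F_1,F_*\}$, every $\varepsilon>0$ and every prime $N$,
$$\mathbb E_z\,e_N(F,z)\le C_\varepsilon N^{-1+\varepsilon}.$$

**Theorem 2 (no preintegration, typical lattices).** Take the Black–Scholes model with $\alpha=\lambda$. For prime $N$ and $r\in\{0,1\}$, put
$$\epsilon_r(N)=N^{-1/2}(\log N)^{-3(2r+1)/4}.$$

(a) For all $m$, $\ \mathbb E_z\,e_N(f_r,z)\le C\epsilon_r(N)$.

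(b) If $N\ge C$ and $m\ge C\log N$, then $\mathbb P_z\big(e_N(f_r,z)<c\,\epsilon_r(N)\big)\le C(\log N)^{9/2}/N$.

(c) If $N\ge C$ and $m\ge C(\log N)^2$, then $e_N(\cos A,z)\ge N^{-1/2}e^{-C(\log\log N)^2}$ with $\mathbb P_z$-probability at least $1-N^{-1/2}$.

**Theorem 3 (no preintegration, special lattices).** In the general setting, let $P$ be prime and $N=P\lfloor\sqrt P\rfloor$. For $r\in\{0,1\}$ there is $z\in\mathbb Z^m$ with
$$e_N(f_r,z)\le C_\varepsilon N^{-2/3+\varepsilon}.$$

The exponent $1$ in Theorem 1 is optimal (§4). Theorem 2(b) shows that the smoothness of all ANOVA terms found in [GKS] does not improve the uniform exponent of typical lattices. Part (c) concerns a smooth terminal payoff of the linear system $(S,\int S\,dt)$. It shows that smooth coefficients and payoff no longer suffice when the noise is multiplicative.

We treat only the Brownian bridge construction, and make no claim about the principal component construction used in [GKSS]. As in [GKLS], preintegration is taken to be exact. The best exponent in Theorem 3 lies in $[2/3,1]$ and is not determined here.

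### Method

We start from an idea of Wu, Zhang and Zhao [WZZ] for the nonlinear Schrödinger equation, set in the framework of [KSS]. They bound all mixed first derivatives $\partial^u$ of a nonlinear evolution by Gronwall's inequality. They then absorb the fast growth in $|u|$ into the geometric decay of the coefficients, using that the $i$th smallest index in $u$ is at least $i$.

Brownian bridge coefficients decay only algebraically. They do decay geometrically along chains of nested intervals, and we apply the idea there (Lemma 5). Local supports were exploited earlier in [BCDM, ODY], and holomorphic implicit functions in [CCS].

The main additional difficulty is that $\partial_0A$ has no positive lower bound on $\{A=K\}$ that is uniform in $m$. Proposition 6 and Lemma 7 deal with this.

## 2. From mixed derivatives to lattice errors

Let $\widehat G(k)$ be the Fourier coefficients of $G\circ\Phi^{-1}$. Parseval's identity in $\Delta$ gives
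$$e_N(G,z)^2=\sum_{k\ne0,\ k\cdot z\equiv0\ (\mathrm{mod}\ N)}|\widehat G(k)|^2. \tag{2}$$

For an index set $u$, write $\partial^u=\prod_{j\in u}\partial_j$. Given $s>1$, let $\mathbb E_u$ denote expectation for independent centred Gaussian $y_j$ with variance $s^2$ if $j\in u$ and variance $1$ otherwise. For $D\ge1$ put
$$\|G\|_{s,D}=\sum_{u\ne\emptyset}D^{|u|}\,\mathbb E_u|\partial^uG|.$$
The next lemma is a variant of standard estimates [KSWW].

**Lemma 4.** For each $p\in(1,2]$ there are $s,D$ with the following property. If $N$ is prime, $G$ is smooth, and $G$ and all $\partial^uG$ have polynomial growth, then
$$\mathbb E_z\,e_N(G,z)\le(3/N)^{1/p}\|G\|_{s,D}.$$

*Proof.* For an integer $k\ne0$, let $\chi_k(x)=\int_{-\infty}^xe^{-2\pi\mathrm ik\Phi}\rho$. This function vanishes at $\pm\infty$. For $0<a<1$,
$$|\chi_k(x)|\le\min(|k|^{-1},e^{-x^2/2})\le|k|^{-a}e^{-(1-a)x^2/2}. \tag{3}$$
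Choose $a>1/p$ and $s^2=1/(1-a)$. If $k\in\mathbb Z^m$ has support $u$, integration by parts in the variables of $u$ gives
$$|\widehat G(k)|\le\beta_u\prod_{j\in u}|k_j|^{-a},\qquad\beta_u=(s\sqrt{2\pi})^{|u|}\,\mathbb E_u|\partial^uG|.$$

By (2), $e_N^p$ is at most the sum of $|\widehat G(k)|^p$ over the same frequencies. If $k\notin N\mathbb Z^m$, then $\mathbb P_z(k\cdot z\equiv0)\le1/(N-1)$. The sum over $k\in N\mathbb Z^m$ with support $u$ gains a factor $N^{-ap|u|}\le1/N$. Hence
$$\mathbb E_ze_N^p\le\frac3N\sum_{u\neq\emptyset}\beta_u^p\,(2\zeta(ap))^{|u|},$$
where $\zeta$ is the Riemann zeta function. Take $D=s\sqrt{2\pi}\,(2\zeta(ap))^{1/p}$, and use Jensen's inequality and $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^1}$. ∎

## 3. A summation principle

Let $\theta$ be a positive measure on $\mathcal T$. Write $\theta(g)=\int g\,d\theta$, $\varphi_v=\prod_{j\in v}\varphi_j$ and $\mathcal S_k=(2^{-k-1},2^{-k}]$. Fix $\Omega\ge1$, and let $(\Omega)_n=\Omega(\Omega+1)\cdots(\Omega+n-1)$. Define
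$$M(\theta)=\sum_{k\ge0}\big(2^{-k/2}\theta(\mathcal S_k)\big)^{2/3},\qquad
\Theta_u(\theta)=\sum_{\pi}(\Omega)_{|\pi|}\prod_{v\in\pi}|v|!\,\theta(\varphi_v),$$
where $\pi$ runs over the set partitions of $u$.

Both quantities increase with $\theta$. Also $M$ is subadditive, and $M(\theta)\le5\,\theta(\mathcal T)^{2/3}$. Constants in this section do not depend on $\Omega$.

**Lemma 5.** For every $\Lambda\ge1$ there is $C_\Lambda$ such that
$$\sum_u\Lambda^{|u|}\Theta_u(\theta)\le\Xi(\theta):=\exp\big(C_\Lambda(1+M(\theta)^3)\,\Omega^{2/3}\big).$$

*Proof. Step 1: single indices.* We show that for $x\ge0$,
$$\sum_j\log(1+x\theta(\varphi_j))\le Cx^{2/3}M(\theta). \tag{4}$$
Fix $k$ and put $\beta=x2^{-k/2}\theta(\mathcal S_k)$. By concavity, the $2^n$ dyadic subintervals of $\mathcal S_k$ at depth $n$ contribute at most
$$2^n\log(1+\beta2^{-3n/2})\le\min(\beta2^{-n/2},\ \beta^{1/2}2^{n/4}).$$
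Splitting at $2^n=\beta^{2/3}$ shows that the sum over $n$ is at most $C\beta^{2/3}$.

The remaining intervals are $I_j=(0,2^{-k}]$, on which $\varphi_j(t)\le2^{k/2}t$. The function $\varphi_0$ obeys this bound with $k=0$. For these indices,
$$\theta(\varphi_j)\le\sum_{i\ge k}2^{-(i-k)/2}\,2^{-i/2}\theta(\mathcal S_i).$$
Use $\log(1+x)\le\frac32x^{2/3}$ and the subadditivity of $x^{2/3}$, and sum over $k$. This proves (4).

*Step 2: chains.* If $\varphi_v\not\equiv0$, the elements of $v$ have distinct levels and nested supports. So $v$ is determined by its element $j$ of highest level and the set $\mathcal N$ of its other levels. The $i$th smallest $\ell\in\mathcal N$ satisfies $i\le\ell+2$. Therefore
$$|v|!\le2^{|\mathcal N|}|\mathcal N|!\le\prod_{\ell\in\mathcal N}2(\ell+2).$$
Since $\|\varphi_i\|_\infty\le2^{-\ell_i/2}$, we get
$$\Lambda^{|v|}|v|!\,\theta(\varphi_v)\le\Lambda a_{\mathcal N}\,\theta(\varphi_j),\qquad a_{\mathcal N}=\prod_{\ell\in\mathcal N}2\Lambda(\ell+2)2^{-\ell/2}.$$
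Moreover,
$$\sum_{\mathcal N}a_{\mathcal N}^{2/3}\le\prod_{\ell\ge-1}\Big(1+\big(2\Lambda(\ell+2)2^{-\ell/2}\big)^{2/3}\Big)<\infty .$$
Applying (4) for each $\mathcal N$ gives
$$\sum_u\Lambda^{|u|}\sum_\pi x^{|\pi|}\prod_{v\in\pi}|v|!\,\theta(\varphi_v)\le\prod_{v\ne\emptyset}\big(1+x\Lambda^{|v|}|v|!\,\theta(\varphi_v)\big)\le e^{C'_\Lambda x^{2/3}M(\theta)}.$$

*Step 3: averaging over $x$.* Let $x$ have the Gamma distribution with shape $\Omega$, so that $\mathbb Ex^n=(\Omega)_n$. Young's inequality gives
$$C'_\Lambda x^{2/3}M\le\frac{x}{2\Omega^{1/3}}+4(C'_\Lambda M)^3\Omega^{2/3}.$$
Finally, $\mathbb E\exp(x/(2\Omega^{1/3}))=(1-\frac12\Omega^{-1/3})^{-\Omega}\le\exp(\Omega^{2/3})$. ∎

We measure the size of $y$ by
$$Y=1+\max_j\frac{|y_j|}{\sqrt{\ell_j+2}},\qquad U=\max_j\Big(\frac{y_j^2}{4s^2}-\ell_j-1\Big)_+ .$$
Then $|y_j|\le2s(\sqrt U+\sqrt{\ell_j+1})$, so $Y^2\le C(1+U)$. For centred Gaussian $y_j$ with variances at most $s^2$,
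$$\mathbb Ee^U\le1+\sqrt2\sum_je^{-\ell_j-1}\le5. \tag{5}$$
At each $t$, at most one hat of level $\ell$ is nonzero, and it is at most $\min(2^{-\ell/2},2^{\ell/2}t)$. Hence
$$|B(t)|\le\sum_{j\ge1}|y_j|\varphi_j(t)\le CY\sqrt{t\log(e/t)}. \tag{6}$$

In our applications $\theta$ depends on $y$, while the law $\mathbb E_u$ depends on $u$. We therefore cannot simply sum Lemma 5 under the expectation. The next result separates these two dependences.

**Proposition 6.** Let $w\mapsto\theta[w]$ map continuous paths to measures on $\mathcal T$, with
$$\theta[w+g]\le e^{C_0\|g\|_\infty}\theta[w]\quad\text{for all }w,g.$$
Let $G$ be smooth and bounded. Suppose that for each $y$ there is a real $\kappa$ with $|\kappa|\le C_0Y^3$ such that $\theta_y=\theta[W+\kappa t]$ satisfies:

(i) $|\partial^uG(y)|\le C_0^{|u|}Y^2\,\Theta_u(\theta_y)$ for all $u\ne\emptyset$;

(ii) $\Omega^{2/3}M(\theta_y)^3\le\varepsilon Y^2+C_\varepsilon\Omega^{2/3}$ for all $\varepsilon>0$.

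Then $\|G\|_{s,D}\le\exp(C\Omega^{2/3})$, where $C$ depends only on $s$, $D$, $C_0$ and the constants $C_\varepsilon$.

For fixed $m$, the mass of $\theta$ is bounded by a multiple of $M(\theta)^{3/2}$. So (i) and (ii) also imply the polynomial growth required in Lemma 4.

*Proof.* Fix $n\ge1$ and consider the sets $u$ with $|u|=n$. Call $j$ *coarse* if $2^{\ell_j}<n$, and *fine* otherwise. There are fewer than $2n$ coarse indices. Split $W=W^c+W^f$ accordingly, and define $U^c,U^f$ by restricting the maximum in $U$. An empty maximum is zero. Summing over fine levels gives
$$\|W^f\|_\infty\le C\big(1+\sqrt{U^f/n}\big). \tag{7}$$

For integers $i\ge1$ and $i'$, put $\theta^{i,i'}=e^{-i}\theta[W^c+i't]$. Define
$$Z_u=\sum_{i,i'}\frac{\Theta_u(\theta^{i,i'})}{(1+i^2)(1+i'^2)\,\Xi(\theta^{i,i'})}.$$
This depends only on the coarse variables. By Lemma 5, $\sum_{|u|=n}Z_u\le16\Lambda^{-n}$ pointwise.

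Given $y$, choose $i'=\lfloor\kappa\rfloor$ and $i=\lceil C_0(1+\|W^f\|_\infty)\rceil$. Then $\theta^{i,i'}\le\theta_y\le e^{2i}\theta^{i,i'}$. A partition of $u$ has at most $n$ blocks, and $1+i^2\le e^i$. Thus
$$\Theta_u(\theta_y)\le e^{3in}(1+i'^2)\,\Xi(\theta_y)\,Z_u .$$

By (7), $3in\le Cn+U^f/2$, with $C$ independent of $\Lambda$. Next use $Y^2\le C(1+U)$ and (ii), with $\varepsilon$ small in terms of $\Lambda$. This gives
$$Y^2(1+i'^2)\,\Xi(\theta_y)\le\exp(U/2+C''_\Lambda\Omega^{2/3}).$$
Since $U\le U^c+U^f$, hypothesis (i) yields
$$|\partial^uG|\le C_1^n\,e^{C''_\Lambda\Omega^{2/3}}\,e^{U^f}e^{U^c}Z_u ,$$
with $C_1\ge1$ independent of $\Lambda$.

Now apply $\mathbb E_u$. By independence and (5), the factor $e^{U^f}$ contributes at most $5$. The density of the coarse variables is at most $s^{2n}$ times the density in which all of them have variance $s^2$. The latter density does not depend on $u$, so we may sum under the integral and use (5) again:
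$$\sum_{|u|=n}\mathbb E_u|\partial^uG|\le400\,(C_1s^2/\Lambda)^n\,e^{C''_\Lambda\Omega^{2/3}}.$$
Take $\Lambda=2DC_1s^2$, multiply by $D^n$, and sum over $n$. ∎

## 4. Proof of Theorem 1

For a continuous path $w$, define
$$d\nu_w=e^{h(w)}d\alpha,\qquad\tau_w=\int t\,d\nu_w(t),\qquad
d\theta[w](t)=\frac{d\nu_w(t)}{\tau_w}+\Big(1+\frac{\nu_w((t,1])}{\tau_w}\Big)d\lambda(t).$$
Since $h$ is Lipschitz, $\theta[w+g]\le e^{C\|g\|_\infty}\theta[w]$.

Fix $y$, and let $w=\xi t+B$ be the driving path for which $A=K$. Abbreviate $\nu=\nu_w$, $\tau=\tau_w$ and $\theta=\theta[w]$. The solution driven by $w$ satisfies $|X-w|\le\sup|b|$. So $e^{h(X)}\alpha$ and $\nu$ agree up to bounded factors. In particular $c_0\le\nu(\mathcal T)\le C$ for a constant $c_0>0$.

**Lemma 7.** We have $|\xi|\le CY^3$ and $\tau^{-1}\le CY^2$. For every $\varepsilon>0$,
$$M(\theta)^3\le\varepsilon Y^2+C_\varepsilon .$$

*Proof.* If $\xi>0$, then $\alpha((\frac12,1])\ge\frac12$ gives $C\ge\frac12\exp h(\xi/2-\|B\|_\infty)$. So $\xi\le CY$ in all cases. By (6) and the arithmetic–geometric mean inequality,
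$$h(w(t))\le Cw(t)_+\le CY\sqrt{t\log(e/t)}\le\tfrac12\log(e/t)+CY^2t .$$

Fix $a\ge1$ and put $t_*=a/\max(Y,Y_a)^2$, where $Y_a>\sqrt a$ will be chosen shortly. For $t\le t_*$ we have $e^{h(w(t))}\le C_at^{-1/2}$. Integration by parts and $\alpha((0,t])\le t$ then give
$$\nu((0,t])\le2C_a\sqrt t\qquad(t\le t_*). \tag{8}$$
Choose $Y_a$ so that $2C_a\sqrt a/Y_a\le c_0/2$. Then
$$\nu((t_*,1])\ge c_0/2,\qquad\tau\ge c_0t_*/2 .$$
If $\xi<0$, the first inequality gives $c_0/2\le\exp h(\xi t_*+\|B\|_\infty)$, so $|\xi|\le CY/t_*$. Taking $a=1$ proves the first two claims.

For the third, note that $\sum_k2^{-k}\nu(\mathcal S_k)\le2\tau$. By Hölder's inequality, the indices with $2^{-k}>t_*$ contribute to $M(\nu/\tau)$ at most
$$\Big(\sum_{2^{-k}>t_*}2^k\Big)^{1/3}\Big(\sum_k2^{-k}\nu(\mathcal S_k)/\tau\Big)^{2/3}\le2t_*^{-1/3}.$$
For $2^{-k}\le t_*$, (8) gives $2^{-k/2}\nu(\mathcal S_k)/\tau\le(4C_a/c_0)\,2^{-k}/t_*$. These indices contribute at most a constant depending on $a$.

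By Fubini's theorem, the measure $\theta-\nu/\tau$ has mass at most $2$. Altogether $M(\theta)^3\le32Y^2/a+C'_a$, and $a$ is arbitrary. ∎

**Lemma 8.** Take $\Omega=1$. Each $F\in\{F_0,F_1,F_*\}$ is smooth and satisfies
$$|F(y)|\le C\tau^{-1},\qquad|\partial^uF(y)|\le C^{|u|}\tau^{-1}\Theta_u(\theta)\quad(u\ne\emptyset).$$

*Proof.* We view $F(y)$ as a holomorphic function of the coefficients of the model.

*Step 1: perturbed models.* Put $\Psi=e^h$. Consider families $(p,q)=(p_t,q_t)_{t\in\mathcal T}$ of bounded holomorphic functions on $|\operatorname{Im}\zeta|<2d_0$. They form a Banach space under the norm
$$\|(p,q)\|=\int(\|p_t\|_\infty+\|q_t\|_\infty)\,d\theta(t).$$
At time $t\in\mathcal T$, replace $b$ by $b+p_t$ and $\Psi$ by $(1+q_t)\Psi$. Drive the recursion by $xt+B(t)$ with $x$ complex. Call the results $X^p(t;x)$ and $A^{p,q}(x)$, and omit the superscripts when $p=q=0$.

Let $x_0$ be real. Suppose $|x-x_0|\le c_1$ and $\|(p,q)\|\le c_1$, where $c_1$ is a small constant. Recall that $\theta\ge\lambda$. Induction on $t$ and the discrete Gronwall inequality give
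$$|X(t;x)-X(t;x_0)|\le Ct|x-x_0|,\qquad|X^p(t;x)-X(t;x)|\le C\int_{(0,t)}\|p_{t'}\|_\infty\,d\lambda(t').$$
For small $c_1$, all values stay within $d_0$ of the real number $X(t;x_0)$, which justifies the induction. On that disc, $|\Psi|+|\Psi'|\le C\Psi(X(t;x_0))$.

Take $x_0=\xi$ and integrate against $\alpha$. Using (1), Fubini's theorem and the definition of $\theta$, we obtain
$$A'(\xi)\ge c\tau,\qquad|A(x)-K|\le C\tau,\qquad|A^{p,q}(x)-A(x)|\le C\tau\|(p,q)\|. \tag{9}$$
For real $x\le\xi$, take $x_0=x$ instead. Since $X(t;x)\le X(t;\xi)$, we get $|A^{p,q}(x)|\le C$.

*Step 2: the perturbed root.* Apply Cauchy's estimates to (9). There are constants $c_2,c_3>0$ such that, for $|x-\xi|\le c_2$ and $\|(p,q)\|<c_3$,
$$|(A^{p,q})'(x)-A'(\xi)|\le\tfrac12A'(\xi),\qquad|A^{p,q}(\xi)-K|<\tfrac12c_2A'(\xi).$$
By Rouché's theorem, comparing with $A'(\xi)(x-\xi)$, the function $A^{p,q}-K$ has exactly one zero $\xi^{p,q}$ in this disc. The zero is simple, so it depends holomorphically on $(p,q)$.

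For $F=F_0,F_1,F_*$ respectively, define $\mathcal F(p,q)$ to be
$$\Phi(\xi^{p,q}),\qquad\int_{-\infty}^{\xi^{p,q}}(K-A^{p,q}(x))\rho(x)\,dx,\qquad\frac{\rho(\xi^{p,q})}{(A^{p,q})'(\xi^{p,q})}.$$
The integral runs along $(-\infty,\xi]$ and then along a segment. The functions $\rho$ and $\Phi$ are bounded on horizontal strips, and $\tau\le C$. Hence $\mathcal F$ is holomorphic and bounded by $C/\tau$ on the ball $\|(p,q)\|<c_3$. Cauchy's estimate on a polydisc gives
$$|D^n\mathcal F(0)[a_1,\dots,a_n]|\le\frac C\tau\Big(\frac n{c_3}\Big)^n\prod_i\|a_i\|\le\frac C\tau\Big(\frac e{c_3}\Big)^nn!\prod_i\|a_i\|. \tag{10}$$

*Step 3: the chain rule.* We may assume $0\notin u$. Change $y$ by a small vector $\delta$ with $\delta_0=0$. This adds $g=\sum_j\delta_j\varphi_j$ to $B$. Subtracting $g$ from the new solution shows that $F(y+\delta)=\mathcal F(p,q)$, where
$$p_t=b(\cdot+g(t))-b,\qquad q_t=\Psi(\cdot+g(t))/\Psi-1 .$$
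The map $\delta\mapsto(p,q)$ is analytic. Its derivative $\partial^v$ at $0$ is $\varphi_v(t)\,(b^{(|v|)},\Psi^{(|v|)}/\Psi)$. By Cauchy's estimates this has norm at most $C^{|v|}|v|!\,\theta(\varphi_v)$. Finally, insert these bounds and (10) into Faà di Bruno's formula
$$\partial^uF(y)=\sum_\pi D^{|\pi|}\mathcal F(0)\big[\partial^v(p,q):v\in\pi\big].\qquad∎$$

We have $w=W+(\xi-y_0)t$, and $F$ is bounded for fixed $m$ because $\tau\ge c_0/m$. Lemmas 7 and 8 therefore verify the hypotheses of Proposition 6 with $\Omega=1$ and $\kappa=\xi-y_0$. Thus
$$\|F\|_{s,D}\le C_{s,D}\quad\text{for all }s,D. \tag{11}$$
Lemma 4 with $p$ close to $1$ proves Theorem 1. ∎

We also record that $\mathbb EF_*\le C\,\mathbb EY^2\le C$. So the density of $A$ is bounded on compact subsets of $(0,\infty)$, uniformly in $m$.

*Optimality.* Take the Black–Scholes model with $m=2$ and $\alpha=\lambda$. Then $F_r$ is a smooth, bounded, strictly decreasing function of $y_1$. Integration by parts and the Riemann–Lebesgue lemma show that $N|\widehat F_r(0,N)|$ has a positive limit. The frequency $(0,N)$ occurs in (2) for every $z$. Hence $e_N(f_r,z)\ge e_N(F_r,z)\ge c/N$ for large $N$.

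## 5. Proof of Theorem 3

Put $Q=\lfloor\sqrt P\rfloor$, and draw $\tilde z$ uniformly from $\{1,\dots,P-1\}^m$. Set $z_j=Q\tilde z_j$ for $j\ge1$. Choose $z_0$ with $z_0\equiv\tilde z_0\pmod P$ and $z_0\equiv1\pmod Q$.

Write $k=(k_0,k')$. Then $k\cdot z\equiv0\pmod N$ if and only if $k_0=Ql$ for an integer $l$ and $(l,k')\cdot\tilde z\equiv0\pmod P$.

In (2) for $f_r$, the terms with $l=0$ sum to $e_P(F_r,\tilde z)^2$. Since $f_r$ is bounded and monotone in $y_0$, its $k_0$th Fourier coefficient in that variable is at most $C/|k_0|$. By Parseval's identity,
$$\sum_{k'}|\widehat f_r(Ql,k')|^2\le C(Ql)^{-2}\qquad(l\ne0).$$
If $P\nmid l$, the congruence has probability at most $1/(P-1)$. So the terms with $l\ne0$ have expected sum at most
$$\frac C{Q^2(P-1)}+\frac C{Q^2P^2}\le\frac C{P^2}.$$
Theorem 1 now gives $\mathbb E\,e_N(f_r,z)\le C_\varepsilon P^{-1+\varepsilon}$. Since $P\ge N^{2/3}$, the theorem follows. ∎

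## 6. Proof of Theorem 2(a)

From now on $A=\int e^{\sigma(bt+W(t))}d\lambda(t)$, with $b$ constant. We may assume that $N$ is large.

Write $f_r=H(\log A)$. Choose an even real Schwartz function $\mathcal K$ of integral $1$ whose Fourier transform is supported in $[-1,1]$. Put
$$H_\Omega=H*\Omega\mathcal K(\Omega\,\cdot),\qquad g(a)=H_\Omega(\log a),\qquad G=g(A).$$

**The smooth part.** Bernstein's inequality gives $\|H_\Omega^{(n)}\|_\infty\le C\Omega^n$. In the variable $x=\log a$ we have $a^n\partial_a^n=\partial_x(\partial_x-1)\cdots(\partial_x-n+1)$. Hence $|a^ng^{(n)}(a)|\le C(\Omega)_n$.

Now let $\theta[w]$ be $e^{\sigma(bt+w)}\lambda$ normalised to mass $1$, so that $M(\theta[w])\le5$. We have $\partial^vA=\sigma^{|v|}A\,\theta[W](\varphi_v)$. Faà di Bruno's formula gives $|\partial^uG|\le C\sigma^{|u|}\Theta_u(\theta[W])$.

Proposition 6 with $\kappa=0$ and Lemma 4 with $p=4/3$ give
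$$\mathbb E_ze_N(G,z)\le CN^{-3/4}e^{C\Omega^{2/3}}.$$
Choose $\Omega=c(\log N)^{3/2}$, with $c$ so small that this is at most $CN^{-5/8}$.

**The remainder.** Put $d=|x-\log K|$. We claim that
$$|H(x)-H_\Omega(x)|\le C\Omega^{-r}\big(1+\Omega\min(d,1)\big)^{-1}.$$
For $r=0$, this follows from the decay of $\mathcal K$. For $r=1$, use evenness to write the error as an integral of second differences of $H$. A second difference with step $\eta$ is at most $K\eta^2$ if $|\eta|<d$, and at most $2K|\eta|$ always. This proves the claim.

The density of $\log A$ is uniformly bounded on $\{d\le1\}$ by §4. Therefore $\|f_r-G\|_2^2\le C\Omega^{-2r-1}$.

In (2), each frequency outside $N\mathbb Z^m$ occurs with probability at most $1/(N-1)$. The triangle inequality gives
$$\mathbb E_ze_N(f_r,z)\le CN^{-5/8}+CN^{-1/2}\Omega^{-r-1/2}+\mathcal A^{1/2},\qquad\mathcal A=\sum_{k\in N\mathbb Z^m\setminus\{0\}}|\widehat f_r(k)|^2 .$$
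The middle term is of order $\epsilon_r(N)$.

**The frequencies in $N\mathbb Z^m$.** Let $\gamma_j(k)$ be the Fourier coefficient of $f_r$ in the variable $y_j$ alone. It is a function of the other variables. Since $f_r$ is bounded and nonincreasing in $y_j$, Stieltjes integration by parts and (3) give
$$|\gamma_j(k)|\le C|k|^{-1},\qquad|\gamma_j(k)|\le|k|^{-1/2}V_j,\qquad V_j=\int f_r\,\frac{d}{dy_j}\big(e^{-y_j^2/4}\big)\,dy_j .$$
We have $V_0\le C$. For $j\ge1$, the mean of $V_j$ is unchanged when $f_r$ is replaced by $F_r$. So $\mathbb EV_j\le C\,\mathbb E_{\{j\}}|\partial_jF_r|$ with $s=\sqrt2$, and (11) gives $\sum_j\mathbb EV_j\le C$. Consequently
$$\mathcal A\le\sum_j\sum_{l\ne0}\mathbb E|\gamma_j(lN)|^2\le CN^{-3/2}.\qquad∎$$

## 7. Proof of Theorem 2(b) and (c)

Fix a level $0\le\ell<L$. Let $\mathcal L$ be the set of its $J=2^\ell$ indices, and assume $J\le N$. For $v\subseteq\mathcal L$, let $\Pi_v$ be the orthogonal projection onto the frequencies $k$ with
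$$\{j\in\mathcal L:N\nmid k_j\}=v .$$
We show that a function is hard for most lattices if it correlates with a test function that is spread thinly over these subspaces.

**Lemma 9.** Let $f$ be real with $\|f\|_2\le C$. Suppose that $\|\Pi_vT\|_2\le N^{-2}$ for all $v$, and that $|\mathbb E[fT]|\ge N^{-1/2}$. Put $\delta=|\mathbb E[fT]|^2/\|T\|_2^2$. Then, for large prime $N$,
$$\mathbb P_z\Big(e_N(f,z)^2<\frac{\delta}{16N}\Big)\le\frac C{\delta N}.$$

*Proof.* Call $v$ *heavy* if $\|\Pi_vf\|_2>1/N$ or $|v|\le2$, and *light* otherwise. There are at most $CN^2$ heavy sets. Let $\Pi$ be the sum of their projections, so that $\|\Pi T\|_2\le C/N$. Then
$$|\mathbb E[fT]|\le\|f-\Pi f\|_2\|T\|_2+C/N .$$
Hence $\delta':=\|f-\Pi f\|_2^2\ge\delta/4$.

For light $v$, let $\Sigma_v$ be the part of (2) coming from $\Pi_vf$. Then $\Sigma_v\le N^{-2}$. Let $\Sigma$ be the sum of these $\Sigma_v$, so that $\Sigma\le e_N(f,z)^2$.

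Let $\operatorname{wt}(k)$ be the number of coordinates of $k$ not divisible by $N$. Then
$$\mathbb E_ze^{2\pi\mathrm ik\cdot z/N}=\big(-1/(N-1)\big)^{\operatorname{wt}(k)}.$$
For $\operatorname{wt}(k)\ge3$ this gives $\mathbb P_z(k\cdot z\equiv0)=N^{-1}(1+O(N^{-2}))$.

Now let $k,k'$ belong to different light sets. Their supports modulo $N$ differ, so they span a plane in $\mathbb F_N^m$. Summing over the $N+1$ lines of this plane,
$$\mathbb P_z(k\cdot z\equiv k'\cdot z\equiv0)=\frac1{N^2}\Big(1+\sum_{\text{lines}}(N-1)\Big(\frac{-1}{N-1}\Big)^{\operatorname{wt}(\text{line})}\Big).$$
Lines of odd weight contribute negatively. Lines of weight at least $4$ contribute $O(N^{-2})$ in total to the sum.

At most three lines have weight $2$. To see this, fix three coordinates where $k\not\equiv0$. A line of weight $2$ vanishes at one of them, and each of these coordinates vanishes on exactly one line. So the joint probability is at most $N^{-2}(1+C/N)$.

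It follows that
$$\mathbb E_z\Sigma=\frac{\delta'}N\big(1+O(N^{-2})\big),\qquad\mathbb E_z\Sigma^2\le N^{-2}\,\mathbb E_z\Sigma+\frac{\delta'^2}{N^2}\Big(1+\frac CN\Big).$$
Since $\delta'\le C$, we get $\operatorname{Var}\Sigma\le C\delta'N^{-3}$. Chebyshev's inequality bounds $\mathbb P_z(\Sigma<\delta'/(4N))$ by $C/(\delta'N)$. ∎

Let $W'$ and $B'$ be $W$ and $B$ with the terms of level $\ell$ removed. For $\omega>0$ put
$$\beta_\omega(t)=\tfrac14\,\omega\sigma J^{-3/2}e^{\sigma(bt+W'(t))}.$$

**Lemma 10.** There is $\eta=\eta(\sigma)>0$ with the following property. Let $\mathcal E$ be an event depending only on $(y_j)_{j\notin\mathcal L}$. Suppose that on $\mathcal E$ we have $\beta_\omega\le\eta$ everywhere, and $\beta_\omega\ge\eta'>0$ on at least $J'$ intervals of level $\ell$. Then, for $N\ge5$ and all $v$,
$$\|\Pi_v(\mathbf 1_{\mathcal E}e^{\pm\mathrm i\omega A})\|_2^2\le\exp(-c\eta'^2J').$$

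*Proof.* Fix the variables outside $\mathcal L$ at a point of $\mathcal E$. The intervals of level $\ell$ partition $(0,1]$, so
$$\omega A=\sum_{j\in\mathcal L}\vartheta_j(y_j),\qquad\vartheta_j(x)=\omega\int_{I_j}e^{\sigma(x\varphi_j+bt+W')}d\lambda .$$
Since $\lambda(\varphi_j)=\frac14J^{-3/2}$ and $\varphi_j\le1$, we have $0<\vartheta_j'(x)\le\eta e^{\sigma|x|}$. For the $J'$ distinguished intervals, also $\vartheta_j'(x)\ge\eta'e^{-\sigma|x|}$.

Let $p_j$ be the squared norm of the part of $e^{\pm\mathrm i\vartheta_j}$ whose frequencies are not divisible by $N$. Projection onto multiples of $N$ is averaging over shifts by multiples of $1/N$. Hence
$$p_j=\mathbb E\big[1-\cos(\vartheta_j(x')-\vartheta_j(x))\big].$$
Here $x$ is standard normal and $\Phi(x')=\{\Phi(x)+n/N\}$, with $n$ independent and uniform modulo $N$. In particular $x'$ is standard normal too. For small $\eta$,
$$p_j\le2\,\mathbb E(\vartheta_j(x)-\vartheta_j(0))^2\le2\eta^2\,\mathbb E[x^2e^{2\sigma|x|}]\le\tfrac12 .$$

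With probability at least $0.02$, we have $\Phi(x)\in[0.2,0.4]$ and $\Phi(x')\in[0.6,0.8]$. For a distinguished interval, the phase difference then lies in $[\frac12\eta'e^{-\sigma},2\eta e^\sigma]$. For small $\eta$ this is contained in $(0,\pi]$, so $p_j\ge c\eta'^2$.

The function $e^{\pm\mathrm i\omega A}$ is a product over $j\in\mathcal L$. The conditional squared norm of its projection is therefore
$$\prod_{j\in v}p_j\prod_{j\in\mathcal L\setminus v}(1-p_j)\le\prod_{j\in\mathcal L}(1-p_j)\le e^{-c\eta'^2J'}.$$
Integrate over the remaining variables. ∎

By (5) and (6), there is a constant $R_1$ with $\mathbb P(\|B'\|_\infty\le R_1)\ge\frac12$ for all $\ell$ and $m$.

### Proof of (b)

Choose a constant $R_0$ such that, whenever $\|B\|_\infty\le R_1+1$, we have $A\le K/2$ at $y_0=-R_0$ and $A\ge2K$ at $y_0=R_0$. This is possible uniformly in $m$, because
$$\lambda(e^{-\sigma R_0t})\le\frac1{\sigma R_0},\qquad\lambda(e^{\sigma R_0t})\ge e^{\sigma R_0/2}.$$
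Put $\mathcal E=\{|y_0|\le R_0,\ \|B'\|_\infty\le R_1\}$ and $\omega=c_4J^{3/2}$. For a small constant $c_4$, Lemma 10 applies to every frequency in $[\omega,2\omega]$, with $J'=J$ and a constant $\eta'$.

Let $J$ be the least power of two above $C_2\log N$, where $C_2$ is so large that the bound in Lemma 10 is at most $N^{-4}$. This level exists as soon as $m\ge2J$.

Fix a smooth probability density $\mu$ supported in $(1,2)$, and set
$$\psi(x)=\int\mu(a)e^{\mathrm iax}\,da,\qquad T=\mathbf 1_{\mathcal E}\,\psi(\omega(K-A)).$$
By Minkowski's inequality, $\|\Pi_vT\|_2\le N^{-2}$ for all $v$. The function $\psi$ is Schwartz. Inserting a factor $e^{-\varepsilon x}$ and letting $\varepsilon\downarrow0$ shows that
$$\Gamma_r:=\int_0^\infty x^r\psi(x)\,dx=\int\mu(a)\,(\mathrm i/a)^{r+1}da\ne0 .$$

The event $\|B-B'\|_\infty>1$ has probability at most $2Je^{-2J}=o(\omega^{-3})$. Since $f_r$ and $T$ are bounded, it is negligible in the estimates below.

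Fix $(y_j)_{j\ge1}$ with $\|B'\|_\infty\le R_1$ and $\|B-B'\|_\infty\le1$. On $|y_0|\le R_0$ we have $c\le\partial_0A\le C$ and $|\partial_0^2A|\le C$. Let $q$ be the density of the image of $\mathbf 1_{\{|y_0|\le R_0\}}\rho(y_0)\,dy_0$ under $A$. It is uniformly bounded, and it is uniformly Lipschitz on $[K/2,2K]$. Thus
$$q(K)\ge c,\qquad|q(a)-q(K)|\le C|a-K|\quad\text{for all real }a.$$
Substituting $x=\omega(K-a)$ gives
$$\int f_rT\,\rho(y_0)\,dy_0=\omega^{-r-1}\big(q(K)\Gamma_r+O(\omega^{-1})\big),\qquad\int|T|^2\rho(y_0)\,dy_0\le C\omega^{-1}.$$

Averaging over the other variables yields $|\mathbb E[f_rT]|\ge c\,\omega^{-r-1}$ and $\|T\|_2^2\le C/\omega$. Lemma 9 applies with
$$\delta\ge c\,\omega^{-2r-1}\ge c(\log N)^{-3(2r+1)/2},$$
which proves (b). ∎

### Proof of (c)

Let $J$ be the least power of two above $(\log N)^2$. Define $R$ by $e^{\sigma R}=c_5J^{3/2}$, with $c_5$ a small constant. Then $R$ is of order $\log\log N$. Put
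$$\mathcal E=\{R\le y_0\le R+1,\ \|B'\|_\infty\le R_1\}.$$
We have $\mathbb P(\mathcal E)\ge\frac12\rho(R+1)\ge e^{-C(\log\log N)^2}$.

On $\mathcal E$, for $\omega\in\{1,2\}$, we have $\beta_\omega\le\eta$ everywhere and $\beta_\omega\ge c$ on $[1-1/R,1]$. So Lemma 10 applies with $J'\ge J/R-1$, and $J'/\log N\to\infty$. For large $N$ it follows that
$$\|\Pi_v(\mathbf 1_{\mathcal E}e^{\mathrm i\omega A})\|_2\le N^{-2}\quad\text{for all }v\text{ and }\omega\in\{1,2\}.$$
Taking $v=\emptyset$ and $\omega=2$ gives $|\mathbb E[\mathbf 1_{\mathcal E}e^{2\mathrm iA}]|\le N^{-2}$.

Let $T=\mathbf 1_{\mathcal E}e^{\mathrm iA}$. Then $\|T\|_2^2=\mathbb P(\mathcal E)$ and
$$|\mathbb E[T\cos A]|=\tfrac12\big|\mathbb P(\mathcal E)+\mathbb E[\mathbf 1_{\mathcal E}e^{2\mathrm iA}]\big|\ge\tfrac14\mathbb P(\mathcal E).$$
Lemma 9 applies with $\delta\ge\mathbb P(\mathcal E)/16$, which proves (c). ∎
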